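\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}

\begin{document}

\title{The Schur--Horn problem in type III factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

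\begin{abstract}
We solve the Schur--Horn problem for normal operators in type III factors with separable predual, for every MASA and every conditional expectation onto it. Kennedy and Skoufranis found the closure of the set of diagonals, and we find the set itself. We also prove Schur--Horn theorems for operators that are not normal. In particular, we determine the diagonals of every bounded operator with respect to a continuous MASA of $\B(H)$. Applications include an exact multivariate Carpenter's Theorem and the Schur--Horn theorem for type III von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

Kennedy and Skoufranis \cite{ks} described the diagonals of normal operators in type III factors up to an arbitrarily small error. Let $\A$ be a maximal abelian self-adjoint subalgebra (MASA) of a von Neumann algebra $\M$, and let $E:\M\to\A$ be a conditional expectation. The \emph{diagonals} of $T\in\M$ are the elements of
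\[
D_\A(T)=\{E(U^*TU): U\in\M \text{ unitary}\}.
\]

\begin{theorem}[Kennedy--Skoufranis]
Let $\M$ be a type {\rm III} factor with separable predual, and let $E$ be normal. For a normal operator $T\in\M$, the norm closure of $D_\A(T)$ is $\{d\in\A:\sigma(d)\subset\conv\sigma(T)\}$.
\end{theorem}

Taking the closure erases the fine structure of the set of diagonals. For instance, it hides the integer obstruction in Kadison's theorem on projections \cite{k1,k2}. The question raised in \cite{ks} is the exact one.

\begin{problem}\label{psh}
Determine the set $D_\A(T)$.
\end{problem}

Most of the work on Problem \ref{psh} concerns self-adjoint operators and uses a trace. For the discrete MASA of $\B(H)$ we refer to Bownik and Jasper \cite{bj2,bj3} and the references there. Bownik and Szyszkowski \cite{bs} solved the problem for projections in type I$_\infty$ algebras by constructing a measurable selector in Kadison's theorem. For II$_1$ factors, Arveson and Kadison \cite{ak} proposed to replace the unitary orbit by its norm closure $\cO(T)$. Ravichandran \cite{rav} proved their conjecture, and he also described $E(\cO(T))$ for self-adjoint $T$ in a type III factor.

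Much less is known beyond self-adjoint operators. Arveson \cite{a} found an obstruction for normal operators with finite spectrum, and the general results of \cite{ks,mr} are approximate. In $\B(H)$, Bourin and Lee \cite{bl} realized each $d$ whose spectrum lies in the interior of the essential numerical range $W_e(T)$, and they asked about factors of other types. For the discrete MASA, M\"uller and Tomilov \cite{mt} allowed $d$ to approach the boundary of $W_e(T)$.

Our aim is to solve Problem \ref{psh} for normal operators in type III factors. All of the obstructions turn out to lie on the boundary of the numerical range
\[
W(T)=\{\omega(T):\omega\text{ is a normal state of }\M\}.
\]
This set is convex, but it need not be closed. Its closure is denoted by $\ov W(T)$. We write $\ri C$ and $\ext C$ for the relative interior and the set of extreme points of a convex set $C$. Faces are nonempty, and $C$ is a face of itself.

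\begin{definition}\label{def}
A normal operator $d$ \emph{charges} a Borel set $B$ if its spectral projection $\one_B(d)$ is nonzero. It \emph{takes values in} a set $C$ if $\one_B(d)=1$ for some Borel set $B\subset C$. For normal operators $d$ and $T$ we write $d\prec T$ if:
\begin{enumerate}[(i)]
\item $d$ takes values in $W(T)$, and
\item $T$ takes values in the union of the closures of those faces $F$ of $W(T)$ for which $d$ charges $\ri F$.
\end{enumerate}
For arbitrary $T$, we call $d$ \emph{tame for $T$} if the restriction of the spectral measure of $d$ to $\ext\ov W(T)$ is carried by a countable set.
\end{definition}

If $T$ is normal, then $W(T)$ consists of the means of the probability measures that are absolutely continuous with respect to its spectral measure. Hence the relation $d\prec T$, which takes the place of majorization, depends only on the null sets of the two spectral measures. Tameness is automatic if $T$ is self-adjoint, if $\ov W(T)$ is a polygon, or if $d$ is diagonalizable.

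A normal expectation onto a MASA is faithful, and faithfulness is all that our main theorem requires.

\begin{theorem}\label{main}
Let $\M$ be a type {\rm III} factor with separable predual, and let $E:\M\to\A$ be a faithful conditional expectation onto a MASA. Let $T\in\M$ be normal and $d\in\A$. Then $d\in D_\A(T)$ if and only if there are a projection $q\in\A$ and an operator $T'\in(1-q)\M(1-q)$ such that
\[
T\text{ is unitarily equivalent in $\M$ to }dq+T',\qquad d(1-q)\prec T'\ \text{ in }(1-q)\M(1-q).
\]
If $d$ is tame for $T$, then $d\in D_\A(T)$ if and only if $d\prec T$.
\end{theorem}

Thus $d$ is a diagonal of $T$ exactly when $d\prec T$ holds after a common direct summand has been removed. No condition on the null sets of the spectral measures can replace this summand, see Remark \ref{sharp}. Our second theorem drops the normality of $T$.

\begin{theorem}\label{general}
Let $\M$, $\A$, $E$ be as in Theorem \ref{main}. Let $T\in\M$ be arbitrary, and suppose that $d\in\A$ charges $\ri W(T)$.
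\begin{enumerate}[(i)]
\item We have $d\in E(\cO(T))$ if and only if $\sigma(d)\subset\ov W(T)$.
\item If $d$ is tame for $T$, then $d\in D_\A(T)$ if and only if $d$ takes values in $W(T)$.
\end{enumerate}
\end{theorem}

Outside an explicit exceptional class of operators, charging $\ri W(T)$ is necessary, so (i) determines $E(\cO(T))$ completely (Corollary \ref{exc}). We also determine $D_\A(T)$ for a dense $G_\delta$ set of operators when $E$ is normal (Theorem \ref{generic}). For the remaining pairs $(T,d)$ with $T$ not normal we prove a structure theorem (Theorem \ref{block}), but we do not have an explicit criterion.

We call $E$ \emph{singular} if the projections that it annihilates have supremum $1$. For such expectations we solve Problem \ref{psh} with no assumption on $T$ or $d$.

\begin{theorem}\label{singular}
\leavevmode
\begin{enumerate}[(i)]
\item If $\M$ is a type {\rm III} factor with separable predual and $E$ is singular, then
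\[
D_\A(T)=\{d\in\A:\sigma(d)\subset\ov W(T)\}\qquad\text{for all }T\in\M.
\]
\item If $H$ is separable and $E$ is any conditional expectation onto a continuous MASA $\A\subset\B(H)$, then
\[
D_\A(T)=\{d\in\A:\sigma(d)\subset W_e(T)\}\qquad\text{for all }T\in\B(H).
\]
\end{enumerate}
\end{theorem}

Part (ii) removes both the closure and the normality assumption from \cite[Theorem 1.2]{ks} for continuous MASAs. Theorem \ref{mixed} covers expectations that are neither faithful nor singular, which completes the solution for normal operators.

The proofs are divided into the interior, boundary, and singular cases, treated in Sections \ref{S2}, \ref{S3}, and \ref{S4}. In the interior case we build the unitary one block at a time, adapting the exhaustion scheme of Bourin \cite{bou} and of M\"uller and Tomilov \cite{mt}. The starting point is that every point of $W(T)$, including those on the boundary, is an exact compression of $T$. In the boundary case we show that faithfulness confines each part of $d$ to a face of the numerical range, and that it makes the part at the extreme points rigid. Theorem \ref{general}(i) combines a measurable selector with Voiculescu's theorem. In the singular case we push all errors into the kernel of $E$ by means of Arveson's quasicentral approximate units \cite{arv}. Section \ref{S5} contains applications.

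Unless stated otherwise, $\M$ is a type III factor with separable predual and $\varphi$ is a fixed faithful normal state. All nonzero projections of $\M$ are equivalent, and its MASAs have no minimal projections. The same is true in every corner $e\M e$, and $T_e$ denotes $eTe$ as an element of this corner. For a projection $q\in\A$ we regard $dq$ as an element of the MASA $\A q\subset q\M q$. Conditions on $dq$ are void if $q=0$. A \emph{partition of unity} is a countable family of nonzero projections with sum $1$.

If $\gamma$ is a character of $\A$, then $\gamma\circ E$ is a state with $\A$ in its multiplicative domain. Since $\ov W(T)$ is the set of values of all states at $T$, we have
\begin{equation}\label{easy}
\sigma(E(S))\subset\ov W(S)=\ov W(T)\qquad\text{for }S\in\cO(T).
\end{equation}
We use three facts about convex sets in $\R^n$ \cite[Sections 6 and 18]{roc}. Convex sets with the same closure have the same relative interior. The relative interiors of the faces of $C$ partition $C$. A convex subset of $C$ whose relative interior meets a face is contained in that face.

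\section{Interior case}\label{S2}

In this section $T=(T_1,\ldots,T_n)$ and $d=(d_1,\ldots,d_n)$ are tuples of self-adjoint elements of $\M$ and $\A$, respectively, and $W(T)\subset\R^n$. A single operator is identified with the pair of its real and imaginary parts. For an affine function $\ell:\R^n\to\R$ we have $\ell(T)\ge0$ if and only if $\ell\ge0$ on $W(T)$.

\begin{definition}
We say that $d$ is a \emph{block diagonal} of $T$ if there are a unitary $U\in\M$ and a partition of unity $(q_k)$ in $\A$ such that $q_kU^*TUq_k=dq_k$ for all $k$.
\end{definition}

In that case $E(U^*TU)q_k=E(q_kU^*TUq_k)=dq_k$ for all $k$. Hence $E(U^*TU)=d$ for every conditional expectation $E$ onto $\A$, normal or not. We shall prove the following.

\begin{theorem}\label{interior}
Suppose that $d$ charges $\ri W(T)$ and takes values in the union of the relative interiors of countably many faces of $W(T)$. Then $d$ is a block diagonal of $T$.
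\end{theorem}

Call projections $e$ and $f$ \emph{$T$-orthogonal} if $ef=0$ and $eT_jf=0$ for all $j$. This relation passes to subprojections, and so does an identity $eTe=\lambda e$. The first lemma is a version of the cutting lemmas of Hadwin, Ma, and Shen \cite[Section 2.3]{hms}. We include the proof.

\begin{lemma}\label{cut}
Let $e_0,e_1,\ldots$ be a finite or infinite sequence of nonzero projections, and let $\eps>0$. There are nonzero, pairwise $T$-orthogonal projections $f_k\le e_k$ with $\varphi(e_0-f_0)<\eps$.
\end{lemma}

\begin{proof}
Let $e,f$ be nonzero projections, $x\in\M$, and $\delta>0$. We claim that there are projections $e',f'$ with
\begin{equation}\label{cut1}
e'\le e,\qquad 0\ne f'\le f,\qquad e'xf'=0,\qquad\varphi(e-e')<\delta.
\end{equation}
We may assume that $y=exf\ne0$. Let $y=w|y|$ be its polar decomposition and $s=w^*w$. A MASA of $s\M s$ containing $|y|$ has no minimal projections, so it contains a projection $f'\ne0$ with $\varphi(wf'w^*)<\delta$. Put $e'=e-wf'w^*$. Then $e'xf'=e'w|y|f'=e'wf'|y|=0$.

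Set $f_0^0=e_0$. At stage $k\ge1$ we start with $f_0^{k-1},\ldots,f_{k-1}^{k-1}$ and $e_k$. We apply \eqref{cut1} successively for each $i<k$ and each $x\in\{1,T_1,\ldots,T_n\}$, with the current $i$-th projection as $e$ and the current $k$-th projection as $f$. This gives pairwise $T$-orthogonal projections $f_i^k\le f_i^{k-1}$, $i<k$, and $0\ne f_k^k\le e_k$, and we can arrange that
\[
\varphi(f_i^{k-1}-f_i^k)<2^{-k-1}\min(\eps,\varphi(f_i^i)).
\]
The projections $f_i=\inf_kf_i^k$ satisfy $\varphi(f_i)\ge\varphi(f_i^i)/2>0$ and have the required properties.
\end{proof}

\begin{lemma}\label{faith}
If $\omega$ is a faithful state of $\M$, not necessarily normal, then $\omega(T)\in\ri W(T)$.
\end{lemma}

\begin{proof}
Otherwise some affine function $\ell$ vanishes at $\omega(T)$, while it is nonnegative and not identically zero on $W(T)$. Then $\ell(T)$ is a nonzero positive operator annihilated by $\omega$.
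\end{proof}

\begin{lemma}\label{scalar}
For every $\lambda\in W(T)$ there is a nonzero projection $e$ with $eTe=\lambda e$.
\end{lemma}

\begin{proof}
Let $C(T)\subset W(T)$ be the set of all $\lambda$ for which such $e$ exists. Equivalently, $v^*Tv=\lambda1$ for some isometry $v$. Clearly $C(T_e)\subset C(T)$ for every nonzero projection $e$.

We first show that $C(T)\ne\emptyset$. By compressing the coordinates one after another, we may assume that $n=1$ and that $T$ is not a scalar. After a constant is subtracted, the projections $\one_{[\delta,\infty)}(T)$ and $\one_{(-\infty,-\delta]}(T)$ are nonzero for some $\delta>0$. Let $s_+$ and $s_-$ be isometries with these ranges, and put
\[
x=s_+(s_+^*Ts_+)^{-1/2}+s_-(-s_-^*Ts_-)^{-1/2}.
\]
Then $x^*Tx=0$ and $x^*x$ is invertible. So $v=x(x^*x)^{-1/2}$ is an isometry with $v^*Tv=0$.

Next, $C(T)$ is convex. Indeed, given $\lambda_0,\lambda_1\in C(T)$, Lemma \ref{cut} provides isometries $s_0,s_1$ with $T$-orthogonal ranges and $s_i^*Ts_i=\lambda_i1$. The isometry $\sqrt{1-t}\,s_0+\sqrt t\,s_1$ compresses $T$ to $(1-t)\lambda_0+t\lambda_1$.

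Suppose that an affine function $\ell$ is positive somewhere on $W(T)$. Then $e=\one_{[\delta,\infty)}(\ell(T))\ne0$ for some $\delta>0$, and $\ell\ge\delta$ on the nonempty set $C(T_e)\subset C(T)$. By the separation theorem $C(T)$ is dense in $W(T)$, and hence it contains $\ri W(T)$.

Finally, let $\lambda=\omega(T)$, where $\omega$ is a normal state with support $s$. Lemma \ref{faith} and the previous paragraph, applied in $s\M s$, give $\lambda\in\ri W(T_s)\subset C(T_s)\subset C(T)$.
\end{proof}

The next lemma produces one block. This block uses up a fixed proportion of the available space without shrinking the numerical range of what is left. Write $G=\ri W(T)$ and $m=\dim G$.

\begin{lemma}\label{step}
Let $\lambda_0,\ldots,\lambda_m\in G$ be affinely independent, and let $\beta_0,\ldots,\beta_m$ be affine functions on $\R^n$ that extend the corresponding barycentric coordinates. Let $q\in\A$ be a nonzero projection such that $dq$ takes values in $G$ and, for some $0<t<1$,
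\begin{equation}\label{step1}
\beta_j(d)q\ge t\|\beta_j(T)\|q\qquad\text{for }j=0,\ldots,m.
\end{equation}
Let $e$ be a nonzero projection with $\ri W(T_e)=G$. Then there is a partial isometry $v$ from $q$ onto a proper subprojection $r$ of $e$ such that
\[
v^*Tv=dq,\qquad\varphi(r)\ge\tfrac t4\varphi(e),\qquad\ri W(T_{e-r})=G.
\]
\end{lemma}

\begin{proof}
Choose a dense sequence $(\lambda_j)_{j>m}$ in $G$, and let $0<\eps<\varphi(e)$. By Lemma \ref{scalar} applied to $T_e$ and by Lemma \ref{cut}, there are nonzero, pairwise $T$-orthogonal projections $g,f_0,f_1,\ldots\le e$ with
\[
\varphi(e-g)<\eps,\qquad f_jTf_j=\lambda_jf_j\quad\text{for }j\ge0.
\]
Let $s,s_0,\ldots,s_m$ be partial isometries from $q$ onto $g,f_0,\ldots,f_m$. By \eqref{step1} the operators
\[
a_j=\beta_j(d)q-t\,s^*\beta_j(T)s\in q\M q
\]
are positive. The identities $\sum_j\beta_j(z)=1$ and $\sum_j\beta_j(z)\lambda_j=z$ hold on the affine hull of $G$. Therefore
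\[
\sum_{j=0}^ma_j=(1-t)q,\qquad\sum_{j=0}^m\lambda_ja_j=dq-t\,s^*Ts.
\]
It follows that
\[
v=\sqrt t\,s+\sum_{j=0}^ms_ja_j^{1/2}
\]
satisfies $v^*v=q$ and $v^*Tv=dq$. Its range $r=vv^*$ lies under $g+f_0+\dots+f_m$. Hence $e-r\ge f_j$ for $j>m$, and so $W(T_{e-r})$ is dense in $W(T)$.

Put $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. Since $v^*g=\sqrt t\,s^*$, we have
\[
\varphi(r)^{1/2}=\|v^*e\|_\varphi\ge\|v^*g\|_\varphi-\|v^*(e-g)\|_\varphi\ge\sqrt{t(\varphi(e)-\eps)}-\sqrt\eps.
\]
This is at least $\frac12\sqrt{t\varphi(e)}$ if $\eps$ is small enough.
\end{proof}

We can now treat diagonals that stay in the relative interior of the numerical range of each block.

\begin{theorem}\label{glue}
Let $(q_k)$ and $(r_k)$ be partitions of unity in $\A$ and $\M$, respectively, with the same index set. If $dq_k$ takes values in $\ri W(T_{r_k})$ for every $k$, then $d$ is a block diagonal of $T$.
\end{theorem}

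\begin{proof}
After conjugating $T$ by a unitary we have $r_k=q_k$, and we can work in each corner separately. So we may assume that $d$ takes values in $G=\ri W(T)$.

Each point of $G$ lies in the relative interior of an $m$-simplex contained in $G$. It has a neighborhood in $G$ on which the barycentric coordinates are bounded below by a positive constant. Countably many of these neighborhoods cover $G$. Hence there is a partition of unity $(p_k)$ in $\A$ such that each $p_k$ satisfies \eqref{step1} for some simplex and some $t_k\in(0,1)$. We split one $p_k$ into infinitely many nonzero projections of $\A$, all with the same $t_k$. Thus we may assume that $k$ runs over $\N$ and $\sum_kt_k=\infty$.

Let $e_0=1$. Given $e_{k-1}$, apply Lemma \ref{step} to $p_k$ and $e_{k-1}$ to obtain $v_k$, and put $e_k=e_{k-1}-v_kv_k^*$. Then
\[
\varphi(e_k)\le\prod_{i=1}^k(1-t_i/4)\to0.
\]
So $\sum_kv_kv_k^*=1$, and $U=\sum_kv_k$ is a unitary with $p_kU^*TUp_k=v_k^*Tv_k=dp_k$.
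\end{proof}

To admit other faces we have to reserve room for each of them.

\begin{lemma}\label{room}
Let $C_0=W(T),C_1,C_2,\ldots$ be a finite or infinite sequence of nonempty convex subsets of $W(T)$. There is a partition of unity $(r_k)$ in $\M$ with $\ri W(T_{r_k})=\ri C_k$ for all $k$.
\end{lemma}

\begin{proof}
Choose a dense sequence $(\lambda_{kj})_j$ in each $C_k$. Lemmas \ref{scalar} and \ref{cut} give nonzero, pairwise $T$-orthogonal projections $f_{kj}$ with $f_{kj}Tf_{kj}=\lambda_{kj}f_{kj}$. For $k\ge1$ let $r_k=\sum_jf_{kj}$. Then $T_{r_k}=\sum_j\lambda_{kj}f_{kj}$, so $\ov W(T_{r_k})=\ov{C_k}$. The projection $r_0=1-\sum_{k\ge1}r_k$ dominates every $f_{0j}$, so $\ov W(T_{r_0})=\ov W(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
List the faces of $W(T)$ whose relative interiors are charged by $d$ as $C_0=W(T),C_1,\ldots$. The projections $q_k=\one_{\ri C_k}(d)$ form a partition of unity. Now apply Lemma \ref{room} and Theorem \ref{glue}.
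\end{proof}

\section{Boundary case}\label{S3}

We return to single operators and prove Theorems \ref{main} and \ref{general}. An \emph{edge} of a convex set is a face of dimension one. A convex subset of the plane has only countably many edges.

\begin{lemma}\label{count}
If $d$ is tame for $T$ and takes values in $W(T)$, then it takes values in the union of the relative interiors of countably many faces of $W(T)$.
\end{lemma}

\begin{proof}
Only the extreme points of $W(T)$ need attention. Such a point either belongs to $\ext\ov W(T)$ or is an endpoint of $I\cap W(T)$ for some edge $I$ of $\ov W(T)$. There are countably many points of the second kind, and tameness takes care of the first kind.
\end{proof}

For use in Section \ref{S4}, the necessary conditions are stated with faithfulness assumed only on a corner.

\begin{lemma}\label{nec}
Let $d=E(S)$, and let $q\in\A$ be a projection such that $E$ is faithful on $q\M q$.
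\begin{enumerate}[(i)]
\item If $dq$ is tame for $S$, then $dq$ takes values in $W(S)$.
\item If $F$ is a face of $W(S)$ and $p=q\one_{\ri F}(d)\ne0$, then $W(S_p)\subset F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonzero projection $p\le q$ in $\A$, the state $\varphi(p)^{-1}\varphi\circ E$ is faithful on $p\M p$. By Lemma \ref{faith},
\begin{equation}\label{mean}
m(p):=\varphi(dp)/\varphi(p)\in\ri W(S_p)\subset W(S).
\end{equation}
If $dp$ takes values in a convex set, then its mean $m(p)$ lies in that set. In (ii) this shows that $\ri W(S_p)$ meets $F$, and hence $W(S_p)\subset F$.

In (i), let $K=\ov W(S)$. By \eqref{easy} and tameness, $dq$ takes values in the union of the interior of $K$, the edges of $K$, and a countable set. The interior of $K$ is contained in $W(S)$. So the part of this union outside $W(S)$ is a countable union of points and intervals. If $dq$ charged one of them, say $J$, then $m(q\one_J(d))\in J$, which contradicts \eqref{mean}.
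\end{proof}

For normal $T$, the set $W(T)$ is the convex core of the spectral measure in the sense of Csisz\'ar and Mat\'u\v s \cite{cm}. The next lemma is the operator form of their description of its faces.

\begin{lemma}\label{face}
Let $T$ be normal, let $F$ be a face of $W(T)$, and put $p_F=\one_{\ov F}(T)$. Then $p_F\ne0$ and $\ov W(T_{p_F})=\ov F$. Every nonzero projection $r$ with $W(T_r)\subset F$ satisfies $r\le p_F$. Moreover, $W(T)$ has only countably many faces.
\end{lemma}

\begin{proof}
Let $\omega$ be a normal state with $\omega(T)\in F$, and let $\mu$ be the distribution of $T$ under $\omega$. If $\mu(B)>0$, then the mean of $\mu$ conditioned on $B$ belongs to $W(T)$. The point $\omega(T)$ is a convex combination of the conditional means on $B$ and on its complement, so the former lies in $F$. Letting $B$ shrink to a point of the support of $\mu$, we see that this support lies in $\ov F$. That is, $\omega(p_F)=1$.

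Consequently $F\subset W(T_{p_F})\subset\ov F$. Taking $\omega$ with support $r$ gives $r\le p_F$. Finally, every extreme point of $W(T)$ is an eigenvalue of $T$, and there are only countably many eigenvalues.
\end{proof}

\begin{lemma}\label{rigid}
Let $S$ be normal with spectrum in a compact convex set $K$, and let $d=E(S)$. Let $q\in\A$ be a projection such that $E$ is faithful on $q\M q$ and $dq$ takes values in $\ext K$. Then $Sq=dq=qS$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the countable set of real affine functions with rational coefficients that majorize $|z|^2$ on $K$. A continuous function agrees with its concave envelope at the extreme points \cite[Proposition 3.1]{ph}. Thus $\inf_{\ell\in\mathcal L}\ell(z)=|z|^2$ for $z\in\ext K$. For $\ell\in\mathcal L$ we have $E(S^*S)\le E(\ell(S))=\ell(d)$. Therefore
\[
E\big(q(S-d)^*(S-d)q\big)=\big(E(S^*S)-d^*d\big)q\le0.
\]
Faithfulness gives $(S-d)q=0$. Since $SS^*=S^*S$, the same computation gives $(S-d)^*q=0$.
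\end{proof}

The following result is the sufficiency part of Theorem \ref{main} with no common summand.

\begin{theorem}\label{suff}
If $T$ is normal and $d\prec T$, then $d$ is a block diagonal of $T$.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the set of faces $F$ of $W(T)$ with $q_F=\one_{\ri F}(d)\ne0$. By Lemma \ref{face}, $(q_F)_{F\in\mathcal F}$ is a partition of unity. If $W(T)\in\mathcal F$, then Theorem \ref{interior} applies.

Otherwise each $F\in\mathcal F$ is a point or a segment in the relative boundary of $W(T)$. Let $V$ be the countable set of endpoints of the sets $\ov F$, where a point counts as its own endpoint. The sets $\ov F\setminus V$ are pairwise disjoint. For each eigenvalue $\lambda\in V$ of $T$, split $\one_{\{\lambda\}}(T)$ into nonzero projections $e_{\lambda,F}$, one for each $F\in\mathcal F$ with $\lambda\in\ov F$. Define
\[
r_F=\one_{\ov F\setminus V}(T)+\sum_\lambda e_{\lambda,F}.
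\]
These projections are pairwise orthogonal and commute with $T$. They are nonzero because $p_F\ne0$, and their sum is $1$ by Definition \ref{def}(ii). The normal operators $T_{r_F}$ and $T_{p_F}$ have the same spectrum, so $\ov W(T_{r_F})=\ov F$. Hence $dq_F$ takes values in $\ri W(T_{r_F})$, and Theorem \ref{glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from Theorem \ref{suff}, applied in $(1-q)\M(1-q)$. For necessity let $d=E(S)$ with $S=U^*TU$.

Suppose first that $d$ is tame for $T$. By Lemma \ref{nec}(i), $d$ takes values in $W(S)$. So the nonzero projections among $q_F=\one_{\ri F}(d)$, where $F$ runs over the countably many faces of $W(S)$, form a partition of unity. By Lemmas \ref{nec}(ii) and \ref{face} they satisfy $q_F\le\one_{\ov F}(S)$. Hence $S$ takes values in the union of the corresponding sets $\ov F$. This means that $d\prec S$, or equivalently $d\prec T$.

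In general, let $q$ be the supremum of all projections $p\in\A$ with $Sp=dp=pS$. Then $S=dq+S'$, where $S'=S_{1-q}$ is normal and $E(S')=d(1-q)$. If $q\ne1$, apply Lemma \ref{rigid} in $(1-q)\M(1-q)$. By the maximality of $q$, the operator $d(1-q)$ does not charge $\ext\ov W(S')$. In particular it is tame for $S'$, and the previous paragraph gives $d(1-q)\prec S'$.
\end{proof}

\begin{remark}\label{sharp}
Identify $\A$ with $L^\infty(\T)$, and let $u(z)=z$. The spectral measures of $u$ and $u^2$ have the same null sets, and $u\in D_\A(u)$. However, $u^2\notin D_\A(u)$ when $E$ is faithful. Otherwise Lemma \ref{rigid} would make $u$ and $u^2$ unitarily equivalent, although only $u$ generates a MASA. Next, let $T=d=u\one_B(u)$, where $B$ is an arc of length $3\pi/2$. Then $d$ is a diagonal of $T$ that charges the interior of $W(T)$, but it does not take values in $W(T)$. Thus tameness cannot be omitted from Theorem \ref{general}(ii).
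\end{remark}

For the closed orbit we need Voiculescu's theorem \cite{voi} and its type III version, which is the first theorem stated in the introduction of \cite{hms}.

\begin{theorem}\label{voic}
\leavevmode
\begin{enumerate}[(i)]
\item {\rm(Voiculescu)} Let $R\in\B(\ell^2)$, and suppose that $C^*(1,R)$ contains no nonzero compact operator. Let $\pi$ be a unital representation of $C^*(1,R)$ on a separable Hilbert space. Then $R\oplus\pi(R)$ is unitarily equivalent to operators $R+C$ with $C$ compact and of arbitrarily small norm.
\item {\rm(Hadwin--Ma--Shen)} Let $T\in\M$, and let $\rho$ be a unital $*$-homomorphism from $C^*(1,T)$ into a unital type {\rm I}$_\infty$ subfactor of $\M$. If $s_0,s\in\M$ are isometries with $s_0s_0^*+ss^*=1$, then $s_0Ts_0^*+s\rho(T)s^*\in\cO(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
In (ii), necessity is Lemma \ref{nec}(i), and sufficiency follows from Lemma \ref{count} and Theorem \ref{interior}. In (i), necessity is \eqref{easy}.

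Suppose now that $\sigma(d)\subset K=\ov W(T)$, and put $q=1-\one_{\ri K}(d)$. We have $q\ne1$ by hypothesis, and we may assume that $q\ne0$ by Theorem \ref{interior}. Let $R$ be the image of $T$ under a faithful unital representation of $C^*(1,T)$ on $\ell^2$ of infinite multiplicity. Let $(\xi_j)_{j\ge1}$ be the standard basis of $\ell^2$. The set
\[
\mathcal Y=\{Y\in\cO(R):Y-R\text{ is compact}\}\subset\B(\ell^2)
\]
is closed and separable in the norm topology.

We claim that the range of the continuous function $Y\mapsto\langle Y\xi_1,\xi_1\rangle$ on $\mathcal Y$ contains $K$. Indeed, each $\lambda\in K$ is the value at $R$ of a state of $C^*(1,R)$. Apply Theorem \ref{voic}(i) to its GNS representation. We obtain $Y\in\mathcal Y$ and a unit vector $\eta$ with $\langle Y\eta,\eta\rangle=\lambda$. Conjugating by a unitary that is a finite rank perturbation of $1$, we can arrange that $\eta=\xi_1$.

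By the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{kec} this function has a universally measurable section over $K$. Modifying the section on a null set of the spectral measure of $d$, we obtain a Borel map $\lambda\mapsto Y_\lambda$ from $K$ to $\mathcal Y$ with $\langle Y_\lambda\xi_1,\xi_1\rangle=\lambda$ almost everywhere. Let $y_{ij}(\lambda)=\langle Y_\lambda\xi_j,\xi_i\rangle$ and
\[
X=[y_{ij}(d)q]_{i,j}\in\A q\,\ov\otimes\,\B(\ell^2).
\]
Then $X_{11}=dq$. Let $\eps>0$. Since $\mathcal Y$ is separable, there are a countable Borel partition $(B_k)$ of $K$ and unitaries $u_k$ on $\ell^2$ such that $\|Y_\lambda-u_k^*Ru_k\|\le\eps$ for $\lambda\in B_k$. The unitary $\sum_kq\one_{B_k}(d)\otimes u_k$ conjugates $q\otimes R$ to within $\eps$ of $X$. Hence $X\in\cO(q\otimes R)$.

Choose an isometry $s_0$ and partial isometries $s_1,s_2,\ldots$ with initial projection $q$ such that $\sum_{j\ge0}s_js_j^*=1$. The operators $s_is_j^*$, $i,j\ge1$, are matrix units of a type I$_\infty$ factor with unit $1-s_0s_0^*$. By Theorem \ref{voic}(ii) we have $s_0Ts_0^*+\sum_{i,j\ge1}R_{ij}s_is_j^*\in\cO(T)$. It follows that
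\[
S=s_0Ts_0^*+\sum_{i,j\ge1}s_iX_{ij}s_j^*\in\cO(T),\qquad s_1^*Ss_1=dq.
\]
Let $r=1-s_1s_1^*$. Since $r\ge s_0s_0^*$, we have $\ov W(S_r)=K$. So $d(1-q)$ takes values in $\ri W(S_r)$. By Theorem \ref{interior} there is a partial isometry $v$ from $1-q$ onto $r$ with $E(v^*Sv)=d(1-q)$. The unitary $U=s_1+v$ satisfies $E(U^*SU)=d$.
\end{proof}

It remains to examine diagonals that lie entirely on the boundary. They force a splitting of the operator, in analogy with a result of Wang and Wu \cite{ww} for matrices. Let $K$ be a compact convex set with interior points, and let $h(\theta)=\max_{z\in K}\re(\bar\theta z)$, $\theta\in\T$, be its support function. Fix a Borel choice $\mathbf n:\partial K\to\T$ of an outer unit normal.

\begin{lemma}\label{square}
Let $E$ be faithful. Suppose that $W(S)\subset K$ and that $d=E(S)$ takes values in $\partial K$. Then the unitary $\nu=\mathbf n(d)$ satisfies
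\begin{equation}\label{eig}
S\nu^*+S^*\nu=2h(\nu),\qquad S\nu^2=\nu^2S.
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=2h(\nu)-S\nu^*-S^*\nu$. Let $\gamma$ be a character of $\A$, let $\omega=\gamma\circ E$, and let $\theta=\gamma(\nu)$. The operator $Z_\theta=2h(\theta)-\bar\theta S-\theta S^*$ is positive, and
\[
\omega(Z_\theta)=\gamma\big(2h(\nu)-\nu^*d-\nu d^*\big)=0.
\]
By the Cauchy--Schwarz inequality, $\omega(yZ)=\omega(yZ_\theta)=0$ for all $y\in\M$. Taking $y=Z^*$ and varying $\gamma$ gives $E(Z^*Z)=0$, so $Z=0$. The equations $Z=0$ and $Z^*=0$ give
\[
S^*=2h(\nu)\nu^*-S\nu^{*2}\qquad\text{and}\qquad S^*=2h(\nu)\nu^*-\nu^{*2}S.
\]
Hence $S$ commutes with $\nu^2$.
\end{proof}

Consider the unital representations $\pi$ of $C^*(1,T)$ such that, for some $\theta\in\T$, the spectrum of $\pi(\re(\bar\theta T))$ contains no points other than the minimum and the maximum of $\sigma(\re(\bar\theta T))$. We call $T$ \emph{exceptional} if these representations separate the points of $C^*(1,T)$.

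\begin{corollary}\label{exc}
Let $E$ be faithful. If $K=\ov W(T)$ has interior points and $T$ is not exceptional, then
\[
E(\cO(T))=\{d\in\A:\sigma(d)\subset K,\ \sigma(d)\not\subset\partial K\}.
\]
\end{corollary}

\begin{proof}
In view of Theorem \ref{general}(i), we only have to rule out $\sigma(E(S))\subset\partial K$ for $S\in\cO(T)$. In that case \eqref{eig} shows that $\nu^2$ is central in $C^*(S,\nu)$. In an irreducible representation $\pi$ of this algebra we therefore have $\pi(\nu)=\theta s$, where $\theta\in\T$ and $s$ is a self-adjoint unitary. Then \eqref{eig} gives $\pi(\re(\bar\theta S))=h(\theta s)s$, whose spectrum lies in $\{h(\theta),-h(-\theta)\}$. Since $T\mapsto S$ extends to an isomorphism of $C^*(1,T)$ onto $C^*(1,S)$, the operator $T$ is exceptional.
\end{proof}

We close the section with a statement that holds for all $T$ and $d$. It shows in particular that $D_\A(T)$ is the same for all faithful expectations.

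\begin{theorem}\label{block}
If $E$ is faithful, then $D_\A(T)$ is the set of block diagonals of $T$ for every $T\in\M$.
\end{theorem}

\begin{proof}
Let $d=E(S)$ with $S=U^*TU$. Call a nonzero spectral projection $q$ of $d$ \emph{good} if either $S_q=dq$, or $dq$ takes values in $\ri W(S_q)$. It suffices to show that every nonzero spectral projection $p$ of $d$ dominates a good one. Indeed, a maximal orthogonal family of good projections is then a partition of unity, and we can apply Theorem \ref{interior} in each corner of the second kind.

Shrinking $p$, we may assume that the dimension of $K=\ov W(S_p)$ does not drop when $p$ is replaced by a smaller nonzero spectral projection. Let $\ell$ be an affine function that is nonnegative and not identically zero on $K$. For $p'=p\one_{\{\ell=0\}}(d)$ faithfulness gives $p'\ell(S)p'=0$. Hence $p'=0$ by the choice of $p$.

Suppose that $p$ is not good. By what we have just seen, $K$ has interior points and $dp$ charges no edge. So $p_1=p\one_{\ext K}(d)\ne0$. Apply Lemma \ref{square} to $S_{p_1}$. Choose a nonzero spectral projection $q\le p_1$ of $d$ such that $\nu q$ takes values in a half-open semicircle. Then $\nu q$ is a Borel function of $\nu^2q$, so it commutes with $S_q$ and $S_q^*$. By \eqref{eig} the real part of $\nu^*S_q$ is $h(\nu)q$, which commutes with $\nu^*S_q$. Hence $S_q$ is normal, and Lemma \ref{rigid} gives $S_q=dq$.
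\end{proof}

\section{Singular case}\label{S4}

In this section we prove Theorem \ref{singular} and then pass to arbitrary expectations. Recall from \cite{fsw} that $W_e(T)$ is the set of values at $T$ of the states of $\B(H)$ that vanish on compact operators. It is also the set of limits of $\langle T\xi_k,\xi_k\rangle$ along orthonormal sequences $(\xi_k)$.

\begin{lemma}\label{prep}
In cases {\rm(i)} and {\rm(ii)} of Theorem \ref{singular} put $K=\ov W(T)$ and $K=W_e(T)$, respectively. In both cases:
\begin{enumerate}[(a)]
\item $\sigma(d)\subset K$ for every $d\in D_\A(T)$;
\item $E$ annihilates a positive injective operator $b$ and a projection $e\sim1$;
\item given countably many $\lambda_i\in K$ and $\eps_i>0$, there are pairwise $T$-orthogonal projections $f_i\sim1$ with $\|f_iTf_i-\lambda_if_i\|\le\eps_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), part (a) is \eqref{easy}, and (c) follows from Lemmas \ref{scalar} and \ref{cut}. For (b), take a sequence of nonzero projections $e_k\in\ker E$ with supremum $1$, and put $b=\sum_k2^{-k}e_k$ and $e=e_1$.

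In case (ii), let $P$ be the projection onto a unit vector $\xi$. Choose a finite partition of unity $(q_j)$ in $\A$ with $\|q_j\xi\|^2\le\eps$. Then $E(P)=\sum_jE(q_jPq_j)$ has norm at most $\eps$. So $E$ vanishes on compact operators. This gives (a), and for $b$ we can take any positive injective compact operator. Next, take an infinite partition of unity $(q_j)$ in $\A$ and rank one projections $P_j\le q_j$. Then $e=\sum_jP_j$ satisfies $E(e)q_j=E(P_j)=0$ for all $j$, which proves (b).

For (c), choose unit vectors $\xi_{ij}$, $j\in\N$, one at a time, with $|\langle T\xi_{ij},\xi_{ij}\rangle-\lambda_i|\le\eps_i$. Each can be taken orthogonal to $\xi$, $T\xi$, and $T^*\xi$ for all previously chosen vectors $\xi$. Let $f_i$ be the projection onto the closed span of $(\xi_{ij})_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
By Lemma \ref{prep}(a) we only need to realize a given $d\in\A$ with $\sigma(d)\subset K$. For each $k\ge1$ choose a finite partition of unity $(q_{kj})_j$ in $\A$ and points $\lambda_{kj}\in K$ with $\|d-\sum_j\lambda_{kj}q_{kj}\|\le2^{-k}$. Let $f_{kj}$ be given by Lemma \ref{prep}(c) with tolerance $2^{-k}$. Every nonzero projection of $\A$ is equivalent to $1$. Adding up partial isometries from $q_{kj}$ onto $f_{kj}$ over $j$, we obtain isometries $s_k$ such that
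\[
\|s_k^*Ts_k-d\|\le2^{1-k},\qquad s_k^*s_l=s_k^*Ts_l=0\quad\text{for }k\ne l.
\]

Let $J$ be the closed ideal generated by $b$ in $C^*(1,d,b)$. For every character $\gamma$ of $\A$, the state $\gamma\circ E$ vanishes at $b$ and $b^2$. So its multiplicative domain contains $C^*(1,d,b)$, and it vanishes on $J$. Therefore
\begin{equation}\label{kill}
E(xg)=0\qquad\text{for all }x\in\M,\ g\in J.
\end{equation}
Using a quasicentral approximate unit \cite[Section 1]{arv}, choose positive contractions $g_k\in J$ such that $\|g_kd-dg_k\|\le2^{-k}$ and the partial sums of $\sum_kg_k^2$ form an approximate unit of $J$. Since $b$ has dense range, $\sum_kg_k^2=1$ strongly. Thus $v=\sum_ks_kg_k$ is an isometry, and
\[
v^*Tv-d=\sum_k(g_ks_k^*Ts_k-dg_k)g_k.
\]
The $k$-th term has norm at most $3\cdot2^{-k}$, so the series converges in norm. By \eqref{kill}, $E(v^*Tv)=d$.

The projection $1-v(1-e)v^*$ dominates $vev^*$, so it is equivalent to $1$ and hence to $e$. Let $w$ be a partial isometry from $e$ onto it. Then $U=v(1-e)+w$ is unitary and $U-v\in\M e$. Since $E(e)=0$, the Cauchy--Schwarz inequality shows that $E$ vanishes on $\M e$ and on $e\M$. Hence $E(U^*TU)=E(v^*Tv)=d$.
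\end{proof}

Now let $E$ be any conditional expectation from the type III factor $\M$ onto $\A$. Let $z$ be the supremum of the projections annihilated by $E$. It commutes with the unitaries of $\A$, so $z\in\A$. The expectation $E$ is singular on $z\M z$ and faithful on $(1-z)\M(1-z)$. The case $z=0$ was treated in Section \ref{S3}.

\begin{theorem}\label{mixed}
Suppose that $z\ne0$. Let $T\in\M$ and $d\in\A$.
\begin{enumerate}[(i)]
\item Suppose that $d(1-z)$ is tame for $T$. Then $d\in D_\A(T)$ if and only if $dz$ takes values in $\ov W(T)$ and $d(1-z)$ takes values in $W(T)$.
\item Suppose that $T$ is normal. Then $d\in D_\A(T)$ if and only if $T$ is unitarily equivalent to $dq+T'$, for some projection $q\in\A(1-z)$ and some $T'\in(1-q)\M(1-q)$, where $dz$ takes values in $\ov W(T')$ and $d(1-z-q)$ takes values in $W(T')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (i) follows from \eqref{easy} and Lemma \ref{nec}(i). For sufficiency, let $C_1,C_2,\ldots$ be the faces of $W(T)$ whose relative interiors are charged by $d(1-z)$. By Lemma \ref{count}, the projections $q_0=z$ and $q_k=(1-z)\one_{\ri C_k}(d)$, $k\ge1$, form a partition of unity. Let $(r_k)$ be given by Lemma \ref{room} with $C_0=W(T)$. After conjugating $T$ we may assume that $r_k=q_k$. Now apply Theorem \ref{singular} in $z\M z$ and Theorem \ref{interior} in the other corners.

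The same argument, applied to $T'$, gives sufficiency in (ii), because $W(T')$ has countably many faces by Lemma \ref{face}. For necessity let $d=E(S)$ with $S=U^*TU$. Let $q$ be the largest projection in $\A(1-z)$ with $Sq=dq=qS$, and put $T'=S_{1-q}$. By Lemma \ref{rigid}, $d(1-z-q)$ does not charge $\ext\ov W(T')$. So (i) applies in $(1-q)\M(1-q)$.
\end{proof}

\section{Applications}\label{S5}

We apply the preceding results to special classes of operators, to generic operators, and to algebras with nontrivial center.

\subsection{Schur--Horn and Carpenter's Theorems}
For self-adjoint operators Theorem \ref{main} takes a very simple form.

\begin{corollary}
Let $E$ be faithful, and let $T=T^*$ with $\alpha=\min\sigma(T)<\beta=\max\sigma(T)$. A self-adjoint $d\in\A$ belongs to $D_\A(T)$ if and only if:
\begin{enumerate}[(i)]
\item $\alpha\le d\le\beta$,
\item each of $\alpha,\beta$ that is an eigenvalue of $d$ is an eigenvalue of $T$, and
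\item if $\sigma(d)\subset\{\alpha,\beta\}$, then $\sigma(d)=\sigma(T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every $d$ is tame for $T$. The set $W(T)$ consists of $(\alpha,\beta)$ and those endpoints that are eigenvalues of $T$. Hence (i) and (ii) restate Definition \ref{def}(i), and (iii) restates Definition \ref{def}(ii).
\end{proof}

For the closed orbit of a normal operator the common summand disappears, and the answer is purely spectral. Let $K=\conv\sigma(T)$, let $\sigma(d)\subset K$, and put $q=\one_{\ext K}(d)$. Let $\mathcal F$ be the set of faces $F$ of $K$ of positive dimension with $q_F=\one_{\ri F}(d)\ne0$. Define
\[
\Sigma(d)=\sigma(dq)\cup\bigcup_{F\in\mathcal F}\big(\sigma(T)\cap F\big),
\]
where $\sigma(dq)$ is computed in $q\M q$ and is empty if $q=0$. Since $\ext K\subset\sigma(T)$, we have $\Sigma(d)\subset\sigma(T)$.

\begin{theorem}
Let $E$ be faithful and $T$ normal. Then $d\in E(\cO(T))$ if and only if $\sigma(d)\subset\conv\sigma(T)$ and $\Sigma(d)$ is dense in $\sigma(T)$.
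\end{theorem}

\begin{proof}
The set $\cO(T)$ consists of all normal operators in $\M$ with spectrum $\sigma(T)$, see \cite{sh}. Let $d=E(S)$ for such an operator $S$. Lemma \ref{rigid} gives $q\le\one_{\sigma(dq)}(S)$. Each $F\in\mathcal F$ is the zero set in $K$ of an affine function $\ell$ that is nonnegative on $K$. Faithfulness gives $\ell(S)q_F=0$, that is, $q_F\le\one_F(S)$. Since $q+\sum_Fq_F=1$, the operator $S$ takes values in $\Sigma(d)$. So $\Sigma(d)$ is dense in $\sigma(S)=\sigma(T)$.

Conversely, for $F\in\mathcal F$ choose a normal operator $N_F\in q_F\M q_F$ with spectrum $\sigma(T)\cap F$. Then $\ov W(N_F)=F$. By Theorem \ref{interior} we may conjugate $N_F$ so that $E(N_F)=dq_F$. The operator $S=dq+\sum_FN_F$ is normal, its spectrum is $\ov{\Sigma(d)}=\sigma(T)$, and $E(S)=d$.
\end{proof}

We also obtain the exact form, in type III, of the approximate multivariate Carpenter's Theorem of \cite{ks}.

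\begin{theorem}
Let $a_1,\ldots,a_n\in\A$ be positive with sum $1$. There are projections $P_1,\ldots,P_n\in\M$ with sum $1$ such that $E(P_j)=a_j$ for all $j$ and for every conditional expectation $E$ onto $\A$.
\end{theorem}

\begin{proof}
For a nonempty set $J\subset\{1,\ldots,n\}$, let $\Delta_J$ be the corresponding face of the standard simplex in $\R^n$, and let $q_J=\one_{\ri\Delta_J}(a_1,\ldots,a_n)$. Split each nonzero $q_J$ into nonzero projections $Q_{J,j}$, $j\in J$, and put $Q_j=\sum_{J\ni j}Q_{J,j}$. The compression of $(Q_1,\ldots,Q_n)$ to $q_J$ has numerical range $\Delta_J$. By Theorem \ref{glue}, $(a_1,\ldots,a_n)$ is a block diagonal of $(Q_1,\ldots,Q_n)$.
\end{proof}

\subsection{Generic operators}
For a typical operator no diagonal reaches the boundary of the numerical range.

\begin{theorem}\label{generic}
There is a norm dense $G_\delta$ set of operators $S\in\M$ such that, for every MASA $\A$ with a normal conditional expectation,
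\[
D_\A(S)=\{d\in\A:d\text{ takes values in the interior of }W(S)\}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal G_k$ be the set of $S\in\M$ for which there is a projection $f$ with $\varphi(f)<1/k$ such that $\omega(f)\ge1/2$ for every state $\omega$ with $\omega(S)\in\partial\ov W(S)$. We claim that the interior of $\mathcal G_k$ is dense.

Let $T\in\M$ and $\eta>0$, and write $h_T$ for the support function of $\ov W(T)$. By compactness there are finitely many $\theta_j\in\T$ and $\lambda_j\in W(T)$ with
\[
\max_j\re\big(\bar\theta(\lambda_j+\eta\theta_j)\big)>h_T(\theta)+3\eta/4\qquad\text{for all }\theta\in\T.
\]
Lemmas \ref{scalar} and \ref{cut} give nonzero, pairwise orthogonal projections $f_j$ with $f_jTf_j=\lambda_jf_j$. Passing to subprojections, we may assume that $f=\sum_jf_j$ has $\varphi(f)<1/k$. The operator $T'=T+\eta\sum_j\theta_jf_j$ is within $\eta$ of $T$, and $\lambda_j+\eta\theta_j\in W(T')$. Suppose that $\|S-T'\|<\eta/8$ and that $\omega(S)$ is a boundary point of $\ov W(S)$ with outer normal $\theta$. Then
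\[
h_T(\theta)+5\eta/8<h_S(\theta)=\re(\bar\theta\omega(S))\le h_T(\theta)+\eta\,\omega(f)+\eta/8.
\]
Hence $\omega(f)>1/2$, which proves the claim.

Let $S$ belong to every $\mathcal G_k$, with corresponding projections $f^{(k)}$. Let $d=E(U^*SU)$ and $q=\one_{\partial\ov W(S)}(d)$. Consider the states $x\mapsto\gamma(E(U^*xU))$, where $\gamma$ is a character of $\A$ with $\gamma(q)=1$. They map $S$ into $\partial\ov W(S)$, so $E(U^*f^{(k)}U)\ge q/2$. Since $f^{(k)}\to0$ strongly and $E$ is normal, $q=0$. This proves one inclusion, and Theorem \ref{interior} gives the other.
\end{proof}

\subsection{Type III von Neumann algebras}
Finally, let $\M$ be a type III von Neumann algebra with separable predual, and let $E:\M\to\A$ be a normal conditional expectation onto a MASA. Choose a faithful normal state with $\varphi\circ E=\varphi$. Since $\A$ contains the center, the central decomposition \cite{tak} gives
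\[
\M=\int_X^\oplus\M_x\,d\mu(x),\qquad\A=\int_X^\oplus\A_x\,d\mu(x),\qquad\varphi=\int_X\varphi_x\,d\mu(x).
\]
For a.e.\ $x$, the algebra $\M_x$ is a type III factor, and $\A_x$ is a MASA contained in the centralizer of the faithful normal state $\varphi_x$. Hence there is a normal $\varphi_x$-preserving conditional expectation $E_x:\M_x\to\A_x$. The following is the type III counterpart of the theorem of Bownik and Szyszkowski \cite{bs}, with normal operators in place of projections.

\begin{theorem}
For $T\in\M$ and $d\in\A$ we have $d\in D_\A(T)$ if and only if $d_x\in D_{\A_x}(T_x)$ for a.e.\ $x$. In particular, if $T$ is normal, then $d\in D_\A(T)$ if and only if almost every pair $(T_x,d_x)$ satisfies the condition of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Choose a sequence $(a_k)$ that is $\sigma$-weakly total in $\A$ and whose fibers are $\sigma$-weakly total in almost every $\A_x$. For $S\in\M$, the equation $E(S)=d$ means that $\varphi(ca_k(S-d))=0$ for all $k$ and all central $c$. This holds if and only if, for a.e.\ $x$,
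\begin{equation}\label{fiber}
\varphi_x\big(a_{k,x}(S_x-d_x)\big)=0\qquad\text{for all }k.
\end{equation}
In turn, \eqref{fiber} says that $E_x(S_x)=d_x$. This proves necessity.

For the converse, discard a null set so that all of the fields above are Borel fields on a fixed separable Hilbert space, and so that the commutants $\M_x'$ are generated by a sequence of Borel fields. The pairs $(x,u)$ for which $u$ is a unitary in $\M_x$ and $S_x=u^*T_xu$ satisfies \eqref{fiber} form a Borel set. By assumption almost all of its sections are nonempty. The Jankov--von Neumann theorem gives a measurable selector $x\mapsto U_x$. Then $U=\int_X^\oplus U_x\,d\mu(x)$ is a unitary in $\M$ with $E(U^*TU)=d$.
\end{proof}

We end with a question. Remark \ref{sharp} shows that the necessity part of Theorem \ref{general}(ii) fails without tameness. We do not know whether the sufficiency part does. That is, if $d$ takes values in $W(T)$ and charges $\ri W(T)$, must $d$ be a diagonal of $T$? By Theorem \ref{suff} the answer is yes for normal $T$, and by Theorem \ref{general}(i) such a $d$ always belongs to $E(\cO(T))$.

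\begin{thebibliography}{99}

\bibitem{arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem{a} W. Arveson, \emph{Diagonals of normal operators with finite spectrum}, Proc. Natl. Acad. Sci. USA 104 (2007), 1152--1158.

\bibitem{ak} W. Arveson, R. Kadison, \emph{Diagonals of self-adjoint operators}, Contemp. Math. 414 (2006), 247--263.

\bibitem{bou} J.-C. Bourin, \emph{Compressions and pinchings}, J. Operator Theory 50 (2003), 211--220.

\bibitem{bl} J.-C. Bourin, E.-Y. Lee, \emph{Pinchings and positive linear maps}, J. Funct. Anal. 270 (2016), 359--374.

\bibitem{bj2} M. Bownik, J. Jasper, \emph{Diagonals of self-adjoint operators II: non-compact operators}, arXiv:2304.14468.

\bibitem{bj3} M. Bownik, J. Jasper, \emph{Diagonals of self-adjoint operators III: the kernel problem for compact operators}, arXiv:2612.05837.

\bibitem{bs} M. Bownik, M. Szyszkowski, \emph{Measurable selector in Kadison's carpenter's theorem}, arXiv preprint, March 2018.

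\bibitem{cm} I. Csisz\'ar, F. Mat\'u\v s, \emph{Convex cores of measures on $\R^d$}, Studia Sci. Math. Hungar. 38 (2001), 177--190.

\bibitem{fsw} P. Fillmore, J. Stampfli, J. Williams, \emph{On the essential numerical range, the essential spectrum, and a problem of Halmos}, Acta Sci. Math. (Szeged) 33 (1972), 179--192.

\bibitem{hms} D. Hadwin, M. Ma, J. Shen, \emph{Voiculescu's theorem in properly infinite factors}, arXiv:2403.05799.

\bibitem{k1} R. Kadison, \emph{The Pythagorean theorem. I. The finite case}, Proc. Natl. Acad. Sci. USA 99 (2002), 4178--4184.

\bibitem{k2} R. Kadison, \emph{The Pythagorean theorem. II. The infinite discrete case}, Proc. Natl. Acad. Sci. USA 99 (2002), 5217--5222.

\bibitem{kec} A. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{ks} M. Kennedy, P. Skoufranis, \emph{The Schur--Horn problem for normal operators}, Proc. Lond. Math. Soc. 111 (2015), 354--380.

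\bibitem{mr} P. Massey, M. Ravichandran, \emph{Multivariable Schur--Horn theorems}, Proc. Lond. Math. Soc. 112 (2016), 206--234.

\bibitem{mt} V. M\"uller, Y. Tomilov, \emph{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. 372 (2019), 3565--3595.

\bibitem{ph} R. Phelps, \emph{Lectures on Choquet's theorem}, 2nd ed., Springer, 2001.

\bibitem{rav} M. Ravichandran, \emph{The Schur--Horn theorem in von Neumann algebras}, arXiv:1209.0909.

\bibitem{roc} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem{sh} D. Sherman, \emph{Unitary orbits of normal operators in von Neumann algebras}, J. Reine Angew. Math. 605 (2007), 95--132.

\bibitem{tak} M. Takesaki, \emph{Theory of operator algebras I, II}, Springer, 2002 and 2003.

\bibitem{voi} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

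\bibitem{ww} K.-Z. Wang, P. Y. Wu, \emph{Diagonals and numerical ranges of weighted shift matrices}, Linear Algebra Appl. 438 (2013), 514--532.

\end{thebibliography}

\end{document}
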